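\documentclass{article}
\usepackage{times,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{assM}{Assumption M}
\newtheorem*{assS}{Assumption S}
\newtheorem*{assSB}{Assumption SB}
\newenvironment{proofof}[1]{\noindent{\bf Proof of #1:}}{\qed\medskip}
\renewcommand{\labelenumi}{\emph{\roman{enumi})}}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\ca}{\mathcal}
\DeclareMathOperator{\tr}{tr}

\title{Optimal Measures for Karhunen-Lo\`eve Expansions with Applications to the Existence of RKHSs Containing Sample Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
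\maketitle

\begin{abstract}
We determine, for every exponent in $(0,1)$, when the measure underlying a Karhunen-Lo\`eve expansion can be chosen such that the expansion converges in a bounded power of the reproducing kernel Hilbert space (RKHS) of the covariance function. The criterion involves only eigenvalues of finite Gram matrices, and a countable version of it covers unbounded powers with finite trace. As a consequence, we characterize the Gaussian processes on arbitrary index sets whose paths lie in some RKHS, and we show that this RKHS can always be taken to be such a power. On Polish index sets, an RKHS exists if and only if every $\sigma$-finite measure is equivalent to one for which the square roots of the eigenvalues are summable. We illustrate the theory by exact criteria for stationary processes and for Sobolev kernels on arbitrary bounded subsets of $\R^d$. The main tools are Ekeland's variational principle, spectral sparsification, and a Frostman-type construction.
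\end{abstract}

\section{Introduction}

Let $(X_t)_{t\in T}$ be a real-valued, centered process with finite second moments, $k$ its covariance function, and $H$ the reproducing kernel Hilbert space (RKHS) of $k$. A measure $\nu$ on $T$ with $\int k(t,t)\,d\nu(t)<\infty$ gives rise to an integral operator with eigenvalues $\mu_i$ and $L_2(\nu)$-normalized eigenfunctions $e_i\in H$, and thus to a Karhunen-Lo\`eve expansion
\begin{equation}\label{kl}
X=\sum_i Z_ie_i .
\end{equation}
Steinwart \cite{St19} established this expansion without topological assumptions and studied the norms in which it converges. His strongest type of convergence takes place in the power $H_\nu^{1-\beta}$, the RKHS with kernel $\sum_i\mu_i^{1-\beta}e_i(s)e_i(t)$. For Gaussian processes, \cite[Theorem 5.1 and Corollary 5.3]{St19} gives the following.

\begin{theorem}\label{old}
Let $X$ be a jointly measurable, centered Gaussian process, $\nu$ be a finite measure as above with separable $L_2(\nu)$, and $\beta\in(0,1)$. Assume that
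\begin{equation}\label{ks}
\sum_i\mu_ie_i^2(t)=k(t,t)\quad\text{and}\quad\sum_i\mu_i^{1-\beta}e_i^2(t)<\infty,\qquad t\in T.
\end{equation}
Then a version of $X$ has almost all paths in $H_\nu^{1-\beta}$ if and only if $\sum_i\mu_i^\beta<\infty$. In this case \eqref{kl} converges almost surely in $H_\nu^{1-\beta}$.
\end{theorem}

Hypothesis \eqref{ks} concerns the eigenfunctions, which are rarely known. In \cite[Corollary 5.5]{St19} it is derived from uniformly bounded eigenfunctions or from an embedding of an interpolation space into $L_\infty(\nu)$. Moreover, if the construction fails for one $\nu$, another measure or an entirely different RKHS might still work. So the theorem gives only a sufficient condition in the problem, raised by Luki\'c \cite{Lu04}, of deciding whether \emph{some} RKHS contains the paths.

For a \emph{given} RKHS $\bar H$, Driscoll \cite{Dr73} and Luki\'c and Beder \cite{LB01} showed that a version of a Gaussian process has its paths in $\bar H$ exactly if $H$ embeds into $\bar H$ by a Hilbert-Schmidt map. This test has been extended to Banach spaces in \cite{KS26}, and further candidates $\bar H$ were constructed in \cite{Ka23}. The best result on existence that we know of is due to Steinwart \cite{St24}. He proved that if an RKHS of bounded functions contains the paths, then $\sum_i\sqrt{\mu_i}<\infty$ for all finite measures $\nu$, and he gave a localized form of this condition for unbounded kernels. He obtained the converse under uniformly bounded eigenfunctions and for several families of processes, including those with a Sobolev RKHS on a set with interior points.

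In this paper we remove the assumptions on the eigenfunctions by optimizing over $\nu$. For $A\subset T$, let $V_\theta(A)$ be the supremum of $\sum_i\mu_i^\theta$ over all finitely supported probability measures on $A$. Informally, our results are as follows.
\begin{itemize}
\item Let $\beta\in(0,1)$ and $\theta:=\min\{1/2,1-\beta\}$. There is a probability measure satisfying \eqref{ks} and $\sum_i(\mu_i^\beta+\mu_i^{1-\beta})<\infty$ if and only if $T$ is a countable union of sets on which $V_\theta$ is finite. The power can be chosen bounded if and only if $V_\theta(T)<\infty$.
\item A Gaussian process on an arbitrary set $T$ has a version with paths in some RKHS if and only if $T$ is a countable union of sets on which $V_{1/2}$ is finite. In this case, for \emph{every} $\beta\in(0,1/2]$, the paths lie in $H_\nu^{1-\beta}$ for a suitable $\nu$. The construction of \cite{St19} is therefore universal.
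\item The necessary condition of \cite{St24} for bounded RKHSs is sufficient. For unbounded RKHSs and Polish $T$, it is necessary and sufficient that every $\sigma$-finite measure is equivalent to one with $\sum_i\sqrt{\mu_i}<\infty$.
\item For stationary processes and for Sobolev kernels the criterion can be evaluated exactly. In the latter case the threshold is governed by the packing dimension of $T$.
\end{itemize}

Several ideas come from other areas. For finite $T$, our minimax formula is an instance of Kiefer's equivalence theorem for optimal designs \cite{Ki74}; see also Lewis' change of density \cite{Le78} and the duality for factorization norms in \cite{NT24}. The number $V_{1/2}(T)$ is the $2$-summing norm of $H\to\ell_\infty(T)$, and the mere existence of a bounded RKHS could also be derived from Pietsch factorization and trace duality \cite{DJT95}. We will not use this. The range $\beta<1/2$ relies on the sparsification theorem of \cite{BSS12} in the form given in \cite{CNW16}; see \cite{DKU23} for a related use of sparsification in sampling theory. Our construction of singular measures follows a pattern familiar from packing measures \cite{JP95} and from coverings by closed sets \cite{So94}.

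Section \ref{sec:pre} fixes the notation. Section \ref{sec:meas} contains the results on the choice of $\nu$, Section \ref{sec:paths} their consequences for sample paths, and Section \ref{sec:ex} the explicit criteria. After some remarks in Section \ref{sec:final}, the proofs are given in Section \ref{sec:proofs}.

\section{Preliminaries}\label{sec:pre}

Throughout, $T$ is a non-empty set and $k$ is a kernel on $T$ with RKHS $H$. We write $\Phi(t):=k(t,\cdot)$, and $x\otimes x$ for the operator $\langle\cdot,x\rangle x$. The notation $a\preceq b$ means $a\le cb$ with a constant $c$, and $a\asymp b$ means $a\preceq b\preceq a$. Most results need no structure on $T$. The others use one of the following assumptions.

\begin{assM}
The set $T$ carries a $\sigma$-algebra $\ca B$, and $H$ is separable and consists of $\ca B$-measurable functions.
\end{assM}

\begin{assS}
Assumption M holds, and $T$ is the image of a Polish space under a measurable map.
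\end{assS}

Assumption S holds, for example, for continuous kernels on Borel subsets of Polish spaces.

A finite measure $\nu$ with $\int k(t,t)\,d\nu(t)<\infty$ is called \emph{admissible} if it is discrete, that is, a countable combination of point masses, or if Assumption M holds and $\nu$ is defined on $\ca B$. For such $\nu$,
\[
C_\nu:=\int\Phi(t)\otimes\Phi(t)\,d\nu(t)
\]
is a positive nuclear operator on $H$. Its non-zero eigenvalues $\mu_1\ge\mu_2\ge\dots$, also written $\mu_i(\nu)$, are those of the integral operator of $k$ on $L_2(\nu)$. We write its orthonormal eigenvectors as $\sqrt{\mu_i}e_i$, so that $(e_i)$ is orthonormal in $L_2(\nu)$, see \cite{SS12}. For $\theta\in(0,1)$ we define
\[
g_{\theta,\nu}(t):=\begin{cases}\sum_i\mu_i^\theta e_i^2(t)&\text{if }\sum_i\mu_ie_i^2(t)=k(t,t),\\ \infty&\text{otherwise.}\end{cases}
\]
The first case occurs exactly if $\Phi(t)\perp\ker C_\nu$, which holds $\nu$-almost everywhere. Hence
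\begin{equation}\label{intg}
\int g_{\theta,\nu}\,d\nu=\sum_i\mu_i^\theta=\tr C_\nu^\theta .
\end{equation}
If $g_{\theta,\nu}$ is finite on $T$, then $(\sqrt{\mu_i}e_i)$ is an orthonormal basis (ONB) of $H$, and $k_\nu^\theta(s,t):=\sum_i\mu_i^\theta e_i(s)e_i(t)$ is a kernel with diagonal $g_{\theta,\nu}$. Its RKHS $H_\nu^\theta$ has the ONB $(\mu_i^{\theta/2}e_i)$, see \cite[Lemma 2.6]{SS12}.

\begin{definition}
Let $\beta\in(0,1)$. An admissible probability measure $\nu$ is \emph{$\beta$-adapted} if $g_{1-\beta,\nu}$ is finite on $T$ and $\sum_i(\mu_i^\beta+\mu_i^{1-\beta})<\infty$.
\end{definition}

The first requirement is \eqref{ks}. The summability of $(\mu_i^{1-\beta})$ is redundant if $\beta\le1/2$, and by \eqref{intg} it is also redundant if $k_\nu^{1-\beta}$ is bounded.

\begin{definition}
For $\theta\in(0,1)$ and $A\subset T$ we put
\[
V_\theta(A):=\sup\tr\Bigl[\bigl(\sqrt{p_ip_j}\,k(t_i,t_j)\bigr)_{i,j=1}^n\Bigr]^\theta,
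\]
where the supremum runs over all $n\ge1$, all $t_1,\dots,t_n\in A$, and all probability vectors $p$, and $V_\theta(\emptyset):=0$. We say that $V_\theta$ is \emph{$\sigma$-finite} if $T$ is a countable union of sets $T_n$ with $V_\theta(T_n)<\infty$.
\end{definition}

The trace above equals $\tr C_\nu^\theta$ for $\nu=\sum_ip_i\delta_{t_i}$. For fixed $n$, its maximum over $p$ is attained and depends continuously on $(\Phi(t_1),\dots,\Phi(t_n))$.

Finally, let $\tau(H)$ be the coarsest topology making all $f\in H$ continuous. As in \cite{St19}, a measure on $\ca B\supset\tau(H)$ is \emph{$k$-positive} if it charges all non-empty sets in $\tau(H)$.

\section{Choosing the Measure in Karhunen-Lo\`eve Expansions}\label{sec:meas}

By \eqref{intg}, a pointwise bound on $g_{\theta,\nu}$ controls the eigenvalues. Our first result reverses this implication, without loss in the constant, for a well-chosen $\nu$.

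\begin{theorem}\label{minimax}
For all $\theta\in(0,1)$ and all non-empty $A\subset T$ we have
\begin{equation}\label{mm}
V_\theta(A)=\inf_\nu\ \sup_{t\in A}g_{\theta,\nu}(t),
\end{equation}
where $\nu$ runs over the discrete admissible probability measures on $A$. Every admissible probability measure concentrated on $A$ satisfies $\sum_i\mu_i^\theta\le V_\theta(A)$.

Moreover, if Assumption M holds, $\nu_0$ is $\sigma$-finite and $k$-positive, and $A=T$, then \eqref{mm} remains true if $\nu$ runs over the admissible probability measures $w\nu_0$ with $w>0$.
\end{theorem}

The next theorem is our main result on powers. It covers the whole range of exponents.

\begin{theorem}\label{main}
Let $\beta\in(0,1)$ and $\theta:=\min\{1/2,1-\beta\}$. Then the following statements hold:
\begin{enumerate}
\item There is a $\beta$-adapted measure if and only if $V_\theta$ is $\sigma$-finite.
\item There is a $\beta$-adapted measure $\nu$ with bounded $k_\nu^{1-\beta}$ if and only if $V_\theta(T)<\infty$.
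\end{enumerate}
In both cases the measure can be chosen discrete.
\end{theorem}

Note that the criterion does not depend on $\beta$ as long as $\beta\le1/2$. For $\beta\ge1/2$, Theorem \ref{minimax} shows that the measure in \emph{ii)} can be obtained from any $\sigma$-finite, $k$-positive measure by a change of density. For $\beta<1/2$ this is false in general, as we will see after Theorem \ref{sobolev}.

The $\sigma$-finiteness of $V_\theta$ asks for one covering of all of $T$. Under Assumption S it can nevertheless be tested one measure at a time.

\begin{theorem}\label{dich}
Let Assumption S be satisfied and $\theta\in(0,1)$. Then exactly one of the following statements is true:
\begin{enumerate}
\item $V_\theta$ is $\sigma$-finite, and for every $\sigma$-finite measure $\nu_0$ on $\ca B$ there is a measurable $w>0$ such that $w\nu_0$ is admissible and $\sum_i\mu_i(w\nu_0)^\theta<\infty$.
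\item $V_\theta$ is not $\sigma$-finite, and there is an admissible probability measure $\nu_0$ on $\ca B$ such that $\sum_i\mu_i(\nu)^\theta=\infty$ for all non-zero admissible $\nu\ll\nu_0$.
\end{enumerate}
\end{theorem}

\section{Existence of RKHSs Containing the Sample Paths}\label{sec:paths}

Let $(X_t)_{t\in T}$ be a real-valued process on $(\Omega,\ca A,P)$. We say that an RKHS $\bar H$ on $T$ \emph{carries} $X$ if some version of $X$ has $P$-almost all its paths in $\bar H$. Unless stated otherwise, $X$ is centered and of second order with covariance function $k$.

Let $\Psi$ be the Lo\`eve isometry given by $\Psi(X_t)=\Phi(t)$, and put $Z_i:=\mu_i\Psi^{-1}(e_i)$. For jointly measurable $X$ these are the usual coefficients $\int X_te_i(t)\,d\nu(t)$, see \cite[Corollary 3.6]{St19}. The following is essentially \cite[Theorems 5.1 and 5.2]{St19}. We include its short proof because we do not assume measurability.

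\begin{proposition}\label{paths}
Let $\nu$ be $\beta$-adapted. Then there is a version $Y$ of $X$ with all paths in $H_\nu^{1-\beta}$ such that $Y=\sum_iZ_ie_i$ almost surely in $H_\nu^{1-\beta}$ and
\[
\E\Bigl\|Y-\sum_{i\le n}Z_ie_i\Bigr\|_{H_\nu^{1-\beta}}^2=\sum_{i>n}\mu_i^\beta,\qquad n\ge0.
\]
\end{proposition}

A converse requires some distributional assumption. Indeed, let $(u_j)$ be an ONB of a separable $H$, let $J$ be a random index with $P(J=j)=p_j>0$, and let $\varepsilon$ be an independent random sign. Then $\varepsilon p_J^{-1/2}u_J$ has covariance $k$ and paths in $H$. The following small ball condition excludes such examples.

\begin{assSB}
There is a $\delta>0$ such that $P(|Z|\ge\delta\|Z\|_{L_2(P)})\ge\delta$ for all $Z$ in the linear span of $(X_t)_{t\in T}$.
\end{assSB}

By the Paley-Zygmund inequality, it suffices that the $L_4(P)$- and $L_2(P)$-norms are equivalent on this span. In particular, all Gaussian processes satisfy Assumption SB. The next theorem thus solves the existence problem for them.

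\begin{theorem}\label{exist}
Let Assumption SB be satisfied. Then the following statements are equivalent:
\begin{enumerate}
\item Some RKHS carries $X$.
\item $V_{1/2}$ is $\sigma$-finite.
\item For every $\beta\in(0,1/2]$ there is a discrete $\beta$-adapted $\nu$, and $H_\nu^{1-\beta}$ carries $X$.
\end{enumerate}
Under Assumption S they are also equivalent to:
\begin{enumerate}\setcounter{enumi}{3}
\item Every $\sigma$-finite measure on $\ca B$ is equivalent to an admissible measure with $\sum_i\sqrt{\mu_i}<\infty$.
\end{enumerate}
If $X$ is Gaussian and ii) fails, then $\{Y\in\bar H\}$ is contained in a null set for every RKHS $\bar H$ and every version $Y$ of $X$.
\end{theorem}

For bounded kernels we obtain the converse of \cite[Corollary 3.3]{St24} and an exact constant.

\begin{theorem}\label{bounded}
For every centered second order process we have
\begin{equation}\label{const}
V_{1/2}(T)^2=\inf\Bigl(\sup_{t\in T}\bar k(t,t)\cdot\E\|Y\|_{\bar H}^2\Bigr),
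\end{equation}
where the infimum runs over all separable RKHSs $\bar H$ with bounded kernel $\bar k$ and all versions $Y$ with paths in $\bar H$. It does not change if only the spaces $H_\nu^{1/2}$ are admitted. Under Assumption SB, the following statements are equivalent:
\begin{enumerate}
\item Some RKHS with bounded kernel carries $X$.
\item $V_{1/2}(T)<\infty$.
\item $k$ is bounded, and $\sum_i\sqrt{\mu_i(\nu)}<\infty$ for all discrete probability measures $\nu$.
\item For every $\beta\in(0,1/2]$ there is a $\beta$-adapted $\nu$ with bounded $k_\nu^{1-\beta}$.
\end{enumerate}
\end{theorem}

Continuous kernels, which Driscoll considered, lie between these two cases.

\begin{corollary}\label{cont}
Let Assumption SB be satisfied, $T$ be a separable metric space, and $k$ be continuous. Then an RKHS with continuous kernel carries $X$ if and only if every point has a neighborhood $U$ with $V_{1/2}(U)<\infty$.
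\end{corollary}

Without any assumption on the distribution, the criterion holds up to a change of the probability measure.

\begin{corollary}\label{arb}
Let $X$ be an arbitrary real-valued process. Then some RKHS carries $X$ if and only if there is a probability measure $Q$ equivalent to $P$ such that all $X_t$ lie in $L_2(Q)$ and $V_{1/2}$ is $\sigma$-finite for the kernel $\E_QX_sX_t$.
\end{corollary}

\section{Stationary Processes and Sobolev Kernels}\label{sec:ex}

We now evaluate the criterion in two situations. The first is related to the Birman-Solomyak trace class criterion for operators $f(x)g(-i\nabla)$, see \cite[Chapter 4]{Si05}.

\begin{theorem}\label{stat}
Let $T\subset\R^d$ have positive outer Lebesgue measure, and let $X$ satisfy Assumption SB with $k(s,t)=\int e^{i\langle s-t,\xi\rangle}dF(\xi)$ for a finite symmetric measure $F$. Then some RKHS carries $X$ if and only if
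\begin{equation}\label{amalgam}
\sum_{n\in\Z^d}F\bigl(n+[0,1)^d\bigr)^{1/2}<\infty .
\end{equation}
In this case the RKHS can be chosen with a continuous kernel, which is also bounded if $T$ is bounded.
\end{theorem}

For example, if $F$ has a density of order $|\xi|^{-2d}(\log|\xi|)^{-a}$ at infinity, then an RKHS exists exactly for $a>2$.

For the second situation, let $T\subset[0,1)^d$ be arbitrary and $m>d/2$. We put $h:=m-d/2$ and write $W^m(T)$ for the space of restrictions of the Sobolev space $W^m(\R^d)$, with the quotient norm. Up to equivalent norms, this is the RKHS of the Mat\'ern kernel of order $h$ on $T$. Let $\ca D_j$ be the set of half-open dyadic cubes $Q\subset[0,1)^d$ of side length $\ell(Q)=2^{-j}$, and $\ca D:=\bigcup_{j\ge0}\ca D_j$. The next estimate is in the spirit of \cite{BS67,Lue87,KN21}.

\begin{theorem}\label{sobolev}
Let $H=W^m(T)$ with equivalent norms and $\theta\in(0,1)$. Then, with constants independent of the finite Borel measure $\nu$ on $T$,
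\begin{equation}\label{dyadic}
\sum_i\mu_i(\nu)^\theta\asymp\sum_{Q\in\ca D}\bigl(\ell(Q)^{2h}\nu(Q)\bigr)^\theta .
\end{equation}
\end{theorem}

If $\nu$ dominates a non-zero measure with bounded Lebesgue density, then the cubes in $\ca D_j$ contribute at least $c\,2^{j(d-2m\theta)}$ to the right-hand side. Hence, for $T=[0,1)^d$ and $\beta\le d/(2m)$, no $\beta$-adapted measure has an absolutely continuous part. Yet for $m>d$ such measures exist, by Theorem \ref{main} and the corollary below.

The supremum over $\nu$ in \eqref{dyadic} can be computed by a recursion. For $A\subset T$ and $n\ge0$, put $R_n(Q):=0$ if $Q\cap A=\emptyset$ or $\ell(Q)<2^{-n}$, and otherwise
\[
R_n(Q):=\ell(Q)^h+\Bigl(\sum_{Q'\text{ child of }Q}R_n(Q')^2\Bigr)^{1/2}.
\]
We write $R(A):=\sup_nR_n([0,1)^d)$, and $\dim_P$ for the packing dimension.

\begin{corollary}\label{fractal}
Let $H=W^m(T)$ with equivalent norms. Then $V_{1/2}(A)\asymp R(A)$ for all $A\subset T$. Under Assumption SB, the following statements hold:
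\begin{enumerate}
\item An RKHS with bounded kernel carries $X$ if and only if $R(T)<\infty$. Some RKHS carries $X$ if and only if $T$ is a countable union of sets $A$ with $R(A)<\infty$.
\item Some RKHS carries $X$ if $\dim_PT<2m-d$, and none does if $\dim_PT>2m-d$.
\item Let $\sigma$ be a Borel probability measure on $[0,1)^d$ with $\sigma(Q)\le1/M_j$ for $Q\in\ca D_j$, and let $\sum_j2^{-jh}M_j^{1/2}=\infty$. If $T$ has positive outer $\sigma$-measure, then no RKHS carries $X$.
\end{enumerate}
\end{corollary}

If $T$ has positive outer Lebesgue measure, an RKHS thus exists exactly for $m>d$. For sets with interior points this threshold goes back to \cite{St19,St24}. At the critical dimension both behaviors occur.

\begin{example}\label{wiener}
For the Wiener process, the kernel $1+\min\{s,t\}$ has the RKHS $W^1(T)$. Adding the constant $1$ changes $V_{1/2}$ by at most $1$, so Corollary \ref{fractal} applies with $h=1/2$. Let $\Lambda\subset\N$ be infinite, $m_j:=|\Lambda\cap[1,j]|$, and
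\[
T:=\Bigl\{\sum_{j\notin\Lambda}\varepsilon_j2^{-j}:\varepsilon_j\in\{0,1\}\Bigr\}.
\]
This set meets $2^{j-m_j}$ cubes in $\ca D_j$, and its natural measure gives them equal mass. By part iii) and \eqref{box} below, some RKHS carries the Wiener process on $T$ if and only if $\sum_j2^{-m_j/2}<\infty$. For $m_j=a\log_2j+O(1)$ with $a>0$, the set $T$ is a compact null set of Hausdorff dimension one, and an RKHS exists exactly for $a>2$.
\end{example}

\section{Final Remarks}\label{sec:final}

The measure $\nu$ is not part of the process, and our results show that it pays to optimize it. As a further illustration, let $\theta\le1/2$ and $V:=V_\theta(T)<\infty$. For $\epsilon>0$, Theorem \ref{minimax} gives a $\nu$ with $g_{\theta,\nu}\le V+\epsilon$, and we have $\mu_n\le(V/n)^{1/\theta}$. Proposition \ref{paths} then yields the uniform rate
\[
\E\sup_{t\in T}\Bigl|Y_t-\sum_{i\le n}Z_ie_i(t)\Bigr|^2\le(V+\epsilon)\sum_{i>n}\mu_i^{1-\theta}\le(V+\epsilon)V^{\frac{1-\theta}\theta}\,n^{2-1/\theta}
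\]
for every second order process with covariance $k$.

There are three limitations. First, our measures are not explicit. Second, for $\beta>1/2$ we have not characterized the existence of unbounded powers with $\sum_i\mu_i^{1-\beta}=\infty$. This case plays no role in Section \ref{sec:paths}. Third, Theorem \ref{dich} needs some regularity of $T$. Under the continuum hypothesis, consider the Wiener process on a Lusin set $T\subset[0,1)$. All finite Borel measures on $T$ are discrete, so \emph{ii)} fails. But $T$ is not meager, while sets with finite $V_{1/2}$ are nowhere dense, so \emph{i)} fails as well.

\section{Proofs}\label{sec:proofs}

\subsection{Some Operator Inequalities}

For a positive compact operator $C$ on $H$, an ONB $(u_j)$ of $H$ with $Cu_j=c_ju_j$, and $x\in H$, we define
\[
G_\theta(C,x):=\sum_jc_j^{\theta-1}\langle x,u_j\rangle^2\in[0,\infty],
\]
where $0^{\theta-1}:=\infty$ and $\infty\cdot0:=0$. Then $g_{\theta,\nu}(t)=G_\theta(C_\nu,\Phi(t))$. This function is the supremum of the finite sums $\sum_j(c_j+1/n)^{\theta-1}u_j^2(t)$. It is thus lower semicontinuous for $\tau(H)$, and measurable under Assumption M.

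\begin{lemma}\label{ops}
Let $\theta\in(0,1)$, let $C,D,D_n$ be positive nuclear operators, and let $\nu$ be admissible.
\begin{enumerate}
\item If $C\le D$, then $\tr C^\theta\le\tr D^\theta$ and $G_\theta(D,\cdot)\le G_\theta(C,\cdot)$.
\item If $D=\sum_nD_n$ in norm, then $\tr D^\theta\le\sum_n\tr D_n^\theta$.
\item For every ONB $(u_j)$ we have $\tr D^\theta\le\sum_j\langle Du_j,u_j\rangle^\theta$.
\item If $\tr C^\theta$ and $\int G_\theta(C,\Phi)\,d\nu$ are finite, then
\[
\tr C_\nu^\theta\le\Bigl(\int G_\theta(C,\Phi)\,d\nu\Bigr)^\theta(\tr C^\theta)^{1-\theta}.
\]
In particular, $V_\theta(\{t:G_\theta(C,\Phi(t))\le M\})\le M^\theta(\tr C^\theta)^{1-\theta}$ whenever $\tr C^\theta<\infty$.
\item If $\tr C^\theta<\infty$, then
\[
\liminf_{r\to0^+}\frac{\tr(C+rC_\nu)^\theta-\tr C^\theta}r\ge\theta\int G_\theta(C,\Phi)\,d\nu .
\]
\end{enumerate}
\end{lemma}

\begin{proofof}{Lemma \ref{ops}}
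With $c_\theta:=\sin(\pi\theta)/\pi$ we have, for $y\ge0$,
\[
y^{\theta-1}=c_\theta\int_0^\infty\frac{\lambda^{\theta-1}}{y+\lambda}\,d\lambda,\qquad
\theta y^{\theta-1}=c_\theta\int_0^\infty\frac{\lambda^\theta}{(y+\lambda)^2}\,d\lambda .
\]
The first formula gives
\begin{align*}
\tr C^\theta&=c_\theta\int_0^\infty\lambda^{\theta-1}\tr\bigl(C(C+\lambda)^{-1}\bigr)\,d\lambda,\\
G_\theta(C,x)&=c_\theta\int_0^\infty\lambda^{\theta-1}\langle(C+\lambda)^{-1}x,x\rangle\,d\lambda .
\end{align*}

\emph{i).} This follows from $(D+\lambda)^{-1}\le(C+\lambda)^{-1}$.

\emph{ii).} For finite sums, use $\tr(D_n(D+\lambda)^{-1})\le\tr(D_n(D_n+\lambda)^{-1})$. For infinite sums, use the continuity of the eigenvalues and Fatou's lemma.

\emph{iii).} Jensen's inequality gives $\langle D^\theta u_j,u_j\rangle\le\langle Du_j,u_j\rangle^\theta$.

\emph{iv).} Let $(u_j)$ be an eigenbasis of $C$ and $d_j:=\langle C_\nu u_j,u_j\rangle=\int u_j^2\,d\nu$. Since the integral is finite, $c_j=0$ implies $d_j=0$. By \emph{iii)} and H\"older's inequality,
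\[
\tr C_\nu^\theta\le\sum_{c_j>0}(c_j^{\theta-1}d_j)^\theta c_j^{\theta(1-\theta)}\le\Bigl(\sum_{c_j>0}c_j^{\theta-1}d_j\Bigr)^\theta\Bigl(\sum_jc_j^\theta\Bigr)^{1-\theta}.
\]

\emph{v).} Put $D:=C_\nu$. The operator
\[
(C+rD)(C+rD+\lambda)^{-1}-C(C+\lambda)^{-1}=\lambda r(C+\lambda)^{-1}D(C+rD+\lambda)^{-1}
\]
is positive. Its trace, divided by $r$, tends to $\lambda\int\langle(C+\lambda)^{-2}\Phi,\Phi\rangle\,d\nu$. Now apply Fatou's lemma, Tonelli's theorem, and the second scalar formula.
\end{proofof}

\subsection{Proofs Related to the Choice of the Measure}

\begin{proofof}{Theorem \ref{minimax}}
Let $\nu$ be an admissible probability measure on $A$ with $M:=\sup_Ag_{\theta,\nu}<\infty$. Then $\tr C_\nu^\theta\le M$ by \eqref{intg}. Lemma \ref{ops} \emph{iv)} gives $\tr C_{\nu'}^\theta\le M$ for all admissible probability measures $\nu'$ concentrated on $A$. This shows ``$\le$'' in \eqref{mm}. It also shows that the second assertion follows from \eqref{mm}.

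For ``$\ge$'' we may assume $V:=V_\theta(A)<\infty$. Point masses then show $k(t,t)\le V^{1/\theta}$ on $A$. Let $\nu_0$ be the counting measure on $A$, let $\ca W\subset L_1(\nu_0)$ be the complete metric space of probability densities, and put $\Gamma(w):=\tr C_{w\nu_0}^\theta$. Approximation by finitely supported measures gives $\Gamma\le V$. Since $w\le w'+(w-w')_+$, Lemma \ref{ops} \emph{i)} and \emph{ii)} yield
\[
|\Gamma(w)-\Gamma(w')|\le V\|w-w'\|_1^\theta .
\]
So $\Gamma$ is bounded and continuous. For $\epsilon>0$, Ekeland's variational principle \cite{Ek74} provides a $w\in\ca W$ with
\[
\Gamma(w')\le\Gamma(w)+\epsilon\|w'-w\|_1,\qquad w'\in\ca W.
\]
Let $\nu:=w\nu_0$, $u\in\ca W$, and $r>0$. Taking $w':=(w+ru)/(1+r)$ gives
\[
\tr(C_\nu+rC_{u\nu_0})^\theta\le(1+r)^\theta\bigl(\Gamma(w)+2\epsilon r\bigr).
\]
By Lemma \ref{ops} \emph{v)} we conclude that
\begin{equation}\label{foc}
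\int g_{\theta,\nu}\,u\,d\nu_0\le V+2\epsilon/\theta,\qquad u\in\ca W.
\end{equation}
Choosing for $u$ the indicator functions of points proves \eqref{mm}.

Now let $A=T$ and let $\nu_0$ be $\sigma$-finite and $k$-positive. The second assertion gives $\Gamma\le V$, so the same argument leads to \eqref{foc}. Hence $\{g_{\theta,\nu}>V+2\epsilon/\theta\}$ is a $\nu_0$-null set. It is $\tau(H)$-open and therefore empty. Finally, replace $w$ by $(1-s)w+sw_0$ with a strictly positive $w_0\in\ca W$ and small $s>0$. By Lemma \ref{ops} \emph{i)}, this increases $g_{\theta,\nu}$ by at most the factor $(1-s)^{\theta-1}$.
\end{proofof}

\begin{lemma}\label{glue}
Let $\theta\in(0,1)$ and $T=\bigcup_nT_n$ with $V_\theta(T_n)<\infty$. Then there is a discrete admissible probability measure $\nu$ such that $\tr C_\nu^\theta<\infty$ and $g_{\theta,\nu}$ is bounded on each $T_n$.
\end{lemma}

\begin{proofof}{Lemma \ref{glue}}
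We may assume $T_n\neq\emptyset$. Theorem \ref{minimax} gives discrete probability measures $\nu_n$ on $T_n$ such that $g_{\theta,\nu_n}$ is bounded on $T_n$ and $\tr C_{\nu_n}^\theta<\infty$. Choose $a_n>0$ with $\sum_na_n=1$ and $\sum_na_n^\theta\tr C_{\nu_n}^\theta<\infty$, and put $\nu:=\sum_na_n\nu_n$. Since $\tr D\le(\tr D^\theta)^{1/\theta}$, this measure is admissible. Lemma \ref{ops} gives $\tr C_\nu^\theta<\infty$ and $g_{\theta,\nu}\le a_n^{\theta-1}g_{\theta,\nu_n}$.
\end{proofof}

For $\beta<1/2$ we use the following dimension-free form of the theorem of Batson, Spielman, and Srivastava \cite{BSS12}. It is the deterministic row sampling result of Cohen, Nelson, and Woodruff \cite{CNW16}, with a fixed accuracy.

\begin{theorem}\label{bss}
There is an absolute constant $c$ with the following property. Let $(u_t)$ be a finite family in a Hilbert space such that $M:=\sum_tu_t\otimes u_t$ satisfies $\|M\|\le1$ and $\tr M\le\kappa$, where $\kappa\ge1$. Then there are $s_t\ge0$, at most $c\kappa$ of them non-zero, with $\|\sum_ts_tu_t\otimes u_t-M\|\le1/8$.
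\end{theorem}

\begin{lemma}\label{thin}
Let $\beta\in(0,1/2)$ and let $\nu$ be a discrete admissible probability measure with $\tr C_\nu^{1/2}<\infty$. Then there is a discrete admissible probability measure $\nu'$ with $\tr C_{\nu'}^\beta<\infty$ and $g_{1-\beta,\nu'}\preceq g_{1/2,\nu}$ on $T$.
\end{lemma}

\begin{proofof}{Lemma \ref{thin}}
Write $C:=C_\nu$. If $C=0$, take $\nu':=\nu$. Otherwise put, for $j\ge0$,
\[
\lambda_j:=4^{-j}\|C\|,\qquad N_j:=\tr\bigl(C(C+\lambda_j)^{-1}\bigr)\ge1/2 .
\]
Summing two geometric series shows that
\begin{equation}\label{geo}
\sum_{j\ge0}\frac{\lambda_j^{1/2}}{y+\lambda_j}\preceq y^{-1/2},\qquad y\ge0.
\end{equation}
In particular, $\sum_j\lambda_j^{1/2}N_j\preceq\sum_i\sqrt{\mu_i}<\infty$.

We first sparsify $\nu$ at the scale $\lambda_j$. Let $S:=(C+\lambda_j)^{-1/2}$, and choose a finite set $E$ with $\|C-C_{\nu|E}\|\le\lambda_j/4$. Consider the vectors
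\[
u_t:=\bigl(\nu(\{t\})/2\bigr)^{1/2}\bigl(S\Phi(t),1\bigr)\in H\oplus\R,\qquad t\in E.
\]
The last coordinate will control the total mass. We have $\sum_tu_t\otimes u_t\le SCS\oplus1\le1$, and the trace of this sum is at most $N_j+1\le3N_j$. Let $(s_t)$ be given by Theorem \ref{bss} and put $\nu_j:=\sum_ts_t\nu(\{t\})\delta_t$. Compressing to $\R$ gives $\nu_j(T)\le5/4$. Compressing to $H$ gives $\|S(C_{\nu_j}-C_{\nu|E})S\|\le1/4$, and hence $\|S(C_{\nu_j}-C)S\|\le1/2$. Consequently,
\begin{equation}\label{sparse}
C_{\nu_j}+\lambda_j\ge\tfrac12(C+\lambda_j),\qquad C_{\nu_j}\le\tfrac32(C+\lambda_j),\qquad\operatorname{rank}C_{\nu_j}\preceq N_j .
\end{equation}

Next, let $p:=1/(2\beta)>1$, $a_j:=\lambda_j^{p-1}$, and $\nu':=\sum_ja_j\nu_j$. This is a finite measure. By the last two relations in \eqref{sparse} and the min-max principle,
\[
\tr C_{\nu_j}^\beta\preceq\sum_{i:\mu_i\ge\lambda_j}\mu_i^\beta+N_j\lambda_j^\beta .
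\]
Since $a_j^\beta=\lambda_j^{1/2-\beta}$ and $\beta<1/2$, we obtain
\[
\sum_ja_j^\beta\tr C_{\nu_j}^\beta\preceq\sum_i\mu_i^\beta\sum_{j:\lambda_j\le\mu_i}\lambda_j^{1/2-\beta}+\sum_j\lambda_j^{1/2}N_j\preceq\sum_i\sqrt{\mu_i}<\infty .
\]
As in Lemma \ref{glue}, it follows that $\nu'$ is admissible and that $C':=C_{\nu'}$ satisfies $\tr (C')^\beta<\infty$.

Finally, let $b_j:=a_j\lambda_j=\lambda_j^p$, so that $b_j^{-\beta}=\lambda_j^{-1/2}$. The first relation in \eqref{sparse} gives $C'+b_j\ge\frac12a_j(C+\lambda_j)$, and thus
\[
b_j(C'+b_j)^{-1}\le2\lambda_j(C+\lambda_j)^{-1}.
\]
Moreover, $y^{-\beta}\preceq\sum_jb_j^{1-\beta}/(y+b_j)$ for $0\le y\le\|C'\|$. To see this, keep only the term with $b_{j+1}<y\le b_j$, or the term $j=0$ if $y>b_0$. For $y=0$ both sides are infinite. Together with \eqref{geo} this yields, for all $x\in H$,
\[
G_{1-\beta}(C',x)\preceq\sum_jb_j^{1-\beta}\langle(C'+b_j)^{-1}x,x\rangle\le2\sum_j\lambda_j^{1/2}\langle(C+\lambda_j)^{-1}x,x\rangle\preceq G_{1/2}(C,x).
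\]
In particular $C'\neq0$, and normalizing $\nu'$ finishes the proof.
\end{proofof}

\begin{proofof}{Theorem \ref{main}}
Let $\nu$ be $\beta$-adapted. Put $C:=C_\nu$ if $\beta\ge1/2$ and $C:=C_\nu^{2\beta}$ if $\beta<1/2$. In both cases,
\[
G_\theta(C,\Phi(t))=g_{1-\beta,\nu}(t),\qquad\tr C^\theta=\sum_i\mu_i^{\min\{\beta,1-\beta\}}<\infty .
\]
By Lemma \ref{ops} \emph{iv)}, $V_\theta$ is finite on each set $\{g_{1-\beta,\nu}\le n\}$. This proves necessity in \emph{i)} and \emph{ii)}.

Conversely, let $T=\bigcup_nT_n$ with $V_\theta(T_n)<\infty$, where $T_1=T$ in case \emph{ii)}, and take $\nu$ from Lemma \ref{glue}. If $\beta\ge1/2$, then $\theta=1-\beta\le\beta$, so $\nu$ is $\beta$-adapted. If $\beta<1/2$, then $\theta=1/2$ and the measure $\nu'$ of Lemma \ref{thin} is $\beta$-adapted. In both cases the resulting kernel is bounded on each $T_n\times T_n$.
\end{proofof}

The last theorem of Section \ref{sec:meas} rests on the observation that maximizing measures satisfy a Frostman condition.

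\begin{lemma}\label{frost}
Let $E$ be finite with $V_\theta(E)>0$, and let $p$ be a probability measure on $E$ with $\tr C_p^\theta=V_\theta(E)$. Then
\[
p(E')^{1-\theta}\le\frac{V_\theta(E')}{\theta\,V_\theta(E)},\qquad E'\subset E.
\]
\end{lemma}

\begin{proofof}{Lemma \ref{frost}}
Let $q:=p(E')$. Splitting $p$ into its parts on $E'$ and $E\setminus E'$, Lemma \ref{ops} \emph{ii)} gives $V_\theta(E)\le q^\theta V_\theta(E')+(1-q)^\theta V_\theta(E)$. Now use $1-(1-q)^\theta\ge\theta q$.
\end{proofof}

\begin{proofof}{Theorem \ref{dich}}
Suppose that $V_\theta$ is $\sigma$-finite, and take $\nu$ from Lemma \ref{glue}. Given a $\sigma$-finite $\nu_0$, choose $w>0$ with $\int(1+k(t,t)+g_{\theta,\nu}(t))\,w(t)\,d\nu_0(t)<\infty$. Then Lemma \ref{ops} \emph{iv)} with $C:=C_\nu$ shows \emph{i)}.

Now suppose that $V_\theta$ is not $\sigma$-finite. It suffices to find an admissible probability measure $\nu_0$ that vanishes on all $A\in\ca B$ with $V_\theta(A)<\infty$. Indeed, let $0\ne\nu\ll\nu_0$ be admissible with $\tr C_\nu^\theta<\infty$. By \eqref{intg}, some set $\{g_{\theta,\nu}\le n\}$ has positive $\nu$-measure, and $V_\theta$ is finite on it by Lemma \ref{ops} \emph{iv)}. This is a contradiction.

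Let $\pi$ be a measurable map from a Polish space onto $T$. For the pulled back kernel, $V_\theta(A)$ equals $V_\theta(\pi(A))$, and measures can be pushed forward. So we may assume that $T$ is Polish. The map $\Phi$ is Borel measurable since $H$ is separable. By \cite[Theorem 13.11]{Ke95} we can refine the Polish topology, without changing the Borel sets, such that $\Phi$ becomes continuous. We fix a complete metric for this topology.

Call a set \emph{small} if it is a countable union of sets with finite $V_\theta$. The union $U$ of all small open sets is small by second countability. Hence $K:=T\setminus U$ is closed and non-empty. If $O$ is open and meets $K$, then $V_\theta(O\cap K)=\infty$, since otherwise $O$ would be small.

We construct a finitely branching tree of closed balls of the complete metric space $K$, starting from an arbitrary ball of positive radius. Let $B$ be a ball of generation $n-1$. Its interior in $K$ contains a finite set $E$ with $V_\theta(E)\ge n$. Let $p$ be a maximizing measure on $E$. By the continuity noted in Section \ref{sec:pre}, there is a radius $0<\rho\le2^{-n}$ such that the balls $B(y,\rho)$, $y\in E$, lie in $B$ and
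\begin{equation}\label{stable}
V_\theta(\{y':y\in E'\})\ge V_\theta(E')-1
\end{equation}
for all $E'\subset E$ and all choices of points $y'\in B(y,\rho)$. These balls are the children of $B$.

Choose a random branch by passing from $B$ to $B(y,\rho)$ with probability $p(\{y\})$. Its balls intersect in exactly one point, which depends continuously on the branch. Let $\nu_0$ be the law of this point. It has compact support and is therefore admissible.

Let $A\in\ca B$ with $v:=V_\theta(A)<\infty$. For $B$, $E$, and $p$ as above, put $E':=\{y\in E:B(y,\rho)\cap A\ne\emptyset\}$. Then \eqref{stable} gives $V_\theta(E')\le v+1$, and Lemma \ref{frost} gives
\[
p(E')\le\Bigl(\frac{v+1}{\theta n}\Bigr)^{1/(1-\theta)}.
\]
The same bound therefore holds for the probability that the $n$-th ball of the random branch meets $A$, and hence for $\nu_0(A)$. Letting $n\to\infty$ shows $\nu_0(A)=0$.
\end{proofof}

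\subsection{Proofs Related to Sample Paths}

\begin{proofof}{Proposition \ref{paths}}
Since $(\sqrt{\mu_i}e_i)$ is an ONB of $H$, we have $\E Z_iZ_j=\mu_i\delta_{ij}$ and $X_t=\sum_iZ_ie_i(t)$ in $L_2(P)$ for all $t$. Moreover,
\[
\E\sum_{i>n}\mu_i^{\beta-1}Z_i^2=\sum_{i>n}\mu_i^\beta<\infty .
\]
The numbers $\mu_i^{(\beta-1)/2}Z_i$ are the coefficients of $\sum_iZ_ie_i$ in the ONB of $H_\nu^{1-\beta}$. So this series converges in $H_\nu^{1-\beta}$ outside a null set. Let $Y$ be its sum there, and $Y:=0$ on the null set. Convergence in an RKHS implies pointwise convergence, and hence $Y$ is a version of $X$.
\end{proofof}

This proof only uses $k(s,t)=\E X_sX_t$, and not that $X$ is centered. The next lemma is a variant of the necessary condition in \cite{St24} for arbitrary processes.

\begin{lemma}\label{nec}
Let $Y$ be a real-valued process and $\bar H$ be an RKHS with kernel $\bar k$. Then there is a measurable $N:\Omega\to[0,\infty]$ with $N\le\|Y\|_{\bar H}$ on $\{Y\in\bar H\}$ and the following property. For every finite measure $Q\ll P$ with $\int N^2dQ<\infty$, the kernel $k_Q(s,t):=\int Y_sY_t\,dQ$ is well defined, and its function $V_{1/2}$ satisfies
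\[
V_{1/2}(A;k_Q)^2\le\int N^2dQ\cdot\sup_{t\in A}\bar k(t,t),\qquad A\subset T.
\]
\end{lemma}

\begin{proofof}{Lemma \ref{nec}}
For finite $E\subset T$, let $\bar H_E$ be the restriction of $\bar H$ to $E$ with the quotient norm. Let $N_E$ be the $\bar H_E$-norm of $Y_{|E}$, with $N_E:=\infty$ if $Y_{|E}\notin\bar H_E$. These random variables increase with $E$. Hence their essential supremum has the form $N=\sup_nN_{E_n}$. Thus $N\le\|Y\|_{\bar H}$ on $\{Y\in\bar H\}$, and $N_E\le N$ almost surely for each $E$. In particular, $|Y_t|\le N\bar k(t,t)^{1/2}$ holds $Q$-almost everywhere, so $k_Q$ is well defined.

Let $\nu$ be a probability measure on a finite $E\subset A$. The operator $L:L_2(Q)\to\bar H_E$, $f\mapsto\int fY_{|E}\,dQ$, has squared Hilbert-Schmidt norm $\int N_E^2\,dQ$. The natural map $I:\bar H_E\to L_2(\nu)$ has squared Hilbert-Schmidt norm $\int\bar k(t,t)\,d\nu(t)$. Moreover, $(IL)(IL)^*$ is the integral operator of $k_Q$ on $L_2(\nu)$. The sum of the square roots of its eigenvalues is the nuclear norm of $IL$, which is at most the product of the two Hilbert-Schmidt norms.
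\end{proofof}

\begin{proofof}{Theorem \ref{exist}}
\emph{i)} $\Rightarrow$ \emph{ii).} Let $Y$ be a version with almost all paths in $\bar H$. Then $N<\infty$ almost surely. Choose $r$ with $P(N>r)\le\delta/2$, and let $Q$ be the restriction of $P$ to $\{N\le r\}$. Assumption SB gives $\int Z^2dQ\ge\frac12\delta^3\E Z^2$ for all $Z$ in the span of the process. So every Gram matrix of $k$ is dominated by $2\delta^{-3}$ times that of $k_Q$. Lemma \ref{nec} now yields
\begin{equation}\label{necineq}
V_{1/2}(A)^2\preceq\sup_{t\in A}\bar k(t,t),\qquad A\subset T.
\end{equation}
The sets $\{t:\bar k(t,t)\le n\}$ therefore show \emph{ii)}.

\emph{ii)} $\Rightarrow$ \emph{iii)} follows from Theorem \ref{main} and Proposition \ref{paths}, and \emph{iii)} $\Rightarrow$ \emph{i)} is trivial. The equivalence of \emph{ii)} and \emph{iv)} is Theorem \ref{dich}.

Finally, let $X$ be Gaussian, and suppose that $a:=P(N\le r)>0$ for some $\bar H$, $Y$, and $r<\infty$. Since $P(|Z|<\frac a2\|Z\|_{L_2(P)})\le a/2$, we get $\int Z^2dQ\ge(a/2)^3\E Z^2$, and \eqref{necineq} follows as before. So if \emph{ii)} fails, then $\{N<\infty\}$ is a null set, and it contains $\{Y\in\bar H\}$.
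\end{proofof}

\begin{proofof}{Theorem \ref{bounded}}
Lemma \ref{nec} with $Q:=P$ gives ``$\le$'' in \eqref{const}. If $V:=V_{1/2}(T)<\infty$, then Theorem \ref{minimax} provides a $\nu$ with $g_{1/2,\nu}\le V+\epsilon$ and $\sum_i\sqrt{\mu_i}\le V$. By Proposition \ref{paths}, the product in \eqref{const} is at most $(V+\epsilon)V$ for $\bar H=H_\nu^{1/2}$.

The implications \emph{i)} $\Rightarrow$ \emph{ii)} $\Rightarrow$ \emph{iv)} $\Rightarrow$ \emph{i)} follow from \eqref{necineq}, Theorem \ref{main}, and Proposition \ref{paths}. Theorem \ref{minimax} gives \emph{ii)} $\Rightarrow$ \emph{iii)}. If $k$ is bounded and $V_{1/2}(T)=\infty$, choose finitely supported probability measures $\nu_n$ with $\tr C_{\nu_n}^{1/2}\ge2^n$. Then $\nu:=\sum_{n\ge1}2^{-n}\nu_n$ satisfies $\tr C_\nu^{1/2}\ge2^{n/2}$ for all $n$, so \emph{iii)} fails.
\end{proofof}

\begin{proofof}{Corollary \ref{cont}}
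Necessity follows from \eqref{necineq}. For sufficiency, cover $T$ by countably many open sets $T_n$ with $V_{1/2}(T_n)<\infty$, and take $\nu$ from Lemma \ref{glue} with $\theta=1/2$. We may assume $\dim H=\infty$, since otherwise $H$ carries $X$. Choose $1\le b_i\nearrow\infty$ with $\sum_ib_i\sqrt{\mu_i}<\infty$. The series
\[
\bar k(s,t):=\sum_ib_i^{-1}\sqrt{\mu_i}\,e_i(s)e_i(t)
\]
converges uniformly on each $T_n\times T_{n'}$, so $\bar k$ is continuous. By \cite[Lemma 2.6]{SS12}, its RKHS has the ONB $(b_i^{-1/2}\mu_i^{1/4}e_i)$. Since $\E\sum_ib_i\mu_i^{-1/2}Z_i^2<\infty$, the proof of Proposition \ref{paths} shows that this RKHS carries $X$.
\end{proofof}

\begin{proofof}{Corollary \ref{arb}}
If $\bar H$ carries $X$, apply Lemma \ref{nec} with $Q$ proportional to $(1+N^2)^{-1}P$. For the converse, apply Theorem \ref{main} and Proposition \ref{paths} under $Q$, which has the same null sets as $P$.
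\end{proofof}

\subsection{Proofs Related to the Explicit Criteria}

\begin{proofof}{Theorem \ref{stat}}
We regard $k$ as a kernel on $\R^d$. Let $\nu$ be a probability measure on $[-r,r]^d$, and put $\rho:=1/(dr)$ and $Q_n:=\rho(n+[0,1)^d)$. Each cube of this grid is covered by boundedly many cubes of the unit grid, and vice versa. So \eqref{amalgam} is equivalent to $\sum_nF(Q_n)^{1/2}<\infty$. On the complex $L_2$-spaces, define
\[
L:L_2(F)\to L_2(\nu),\qquad Lf(t):=\int e^{i\langle t,\xi\rangle}f(\xi)\,dF(\xi).
\]
Since $LL^*$ is the integral operator of $k$, the nuclear norm of $L$ is $\|L\|_1=\sum_i\sqrt{\mu_i}$. For $\xi\in Q_n$ we have
\[
e^{i\langle t,\xi\rangle}=e^{i\rho\langle t,n\rangle}\sum_{\alpha\in\N_0^d}\frac{i^{|\alpha|}}{\alpha!}\,t^\alpha(\xi-\rho n)^\alpha .
\]
This writes $L$ as a sum of rank one operators with norms at most $(r\rho)^{|\alpha|}F(Q_n)^{1/2}/\alpha!$. Hence $\|L\|_1\le e\sum_nF(Q_n)^{1/2}$. So \eqref{amalgam} implies that $V_{1/2}$ is finite on all bounded sets. Corollary \ref{cont} then gives an RKHS with continuous kernel. For bounded $T$, its proof with $T_1=T$ gives a bounded kernel.

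Conversely, let some RKHS carry $X$. By Theorem \ref{exist} there is a set $A\subset[-r,r]^d$, for some $r$, with positive outer measure and $V_{1/2}(A)<\infty$. By continuity, its closure $\bar A$ has the same value of $V_{1/2}$. Let $\nu$ be the normalized Lebesgue measure on $\bar A$. Then $\|L\|_1<\infty$ by Theorem \ref{minimax}.

The functions $g_n(t):=e^{i\rho\langle t,n\rangle}$ are orthogonal on $[-\pi/\rho,\pi/\rho]^d\supset\bar A$, so they form a Bessel sequence in $L_2(\nu)$. For $F(Q_n)>0$, the functions $f_n:=F(Q_n)^{-1/2}\mathbf 1_{Q_n}$ are orthonormal in $L_2(F)$. Therefore $\sum_n|\langle Lf_n,g_n\rangle|\preceq\|L\|_1$. Finally, $|\langle t,\xi-\rho n\rangle|\le1$ on $\bar A\times Q_n$ gives
\[
\operatorname{Re}\langle Lf_n,g_n\rangle\ge\cos(1)\,F(Q_n)^{1/2},
\]
and \eqref{amalgam} follows.
\end{proofof}

\begin{proofof}{Theorem \ref{sobolev}}
Equivalent norms change the eigenvalues only by bounded factors, and the maps from $W^m(T)$ and $W^m(\R^d)$ into $L_2(\nu)$ have the same singular numbers. So we may work with $W^m(\R^d)$. Write $J(Q):=\ell(Q)^{2h}\nu(Q)$.

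Sufficiently smooth, compactly supported wavelets, normalized in $W^m(\R^d)$, form a Riesz basis of this space \cite{Me92}, and thus an ONB for an equivalent norm. A wavelet of level $j\ge0$ is bounded by $c\,2^{-jh}$. Its support meets boundedly many cubes of $\ca D_j$, and each such cube meets boundedly many supports of level $j$. Lemma \ref{ops} \emph{iii)} thus gives ``$\preceq$'' in \eqref{dyadic}.

For the converse, put $\eta:=(2\cdot3^d)^{-1/\theta}$. Call $Q\in\ca D_j$ \emph{dominant} if $\nu(Q)\ge\eta\,\nu(Q')$ for all $Q'\in\ca D_j$ whose closure meets that of $Q$. The other cubes of $\ca D_j$ contribute at most the fraction $3^d\eta^\theta=1/2$ to $\sum_{Q\in\ca D_j}J(Q)^\theta$. So it suffices to sum over dominant cubes.

For $\lambda>0$, let $\ca Q_\lambda$ be the finite set of dominant cubes with $\lambda<J(Q)\le2\lambda$. Let $Q^*$ be the open cube with the same center as $Q$ and twice its side length. Suppose that $Q,Q'\in\ca Q_\lambda$ satisfy $Q^*\cap(Q')^*\neq\emptyset$ and $\ell(Q')\le\ell(Q)$. Then the dyadic cube of side length $\ell(Q)$ containing $Q'$ equals or touches $Q$. Hence $\nu(Q')\le\nu(Q)/\eta$ and
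\[
\lambda<J(Q')\le\bigl(\ell(Q')/\ell(Q)\bigr)^{2h}\,2\lambda/\eta .
\]
The two side lengths are thus comparable, so each $Q^*$ meets boundedly many others. We can therefore select $\ca Q\subset\ca Q_\lambda$ with pairwise disjoint $Q^*$ and $|\ca Q|\succeq|\ca Q_\lambda|$.

For $Q\in\ca Q$, let $f_Q$ be the rescaled copy of a fixed smooth bump function with $f_Q=1$ on $Q$ and support in $Q^*$. The estimate
\[
\Bigl\|\sum_Qa_Qf_Q\Bigr\|_{W^s(\R^d)}^2\preceq\sum_Qa_Q^2\,\ell(Q)^{d-2s}
\]
holds for integers $s\ge0$ by disjointness, and hence for $s=m$ by interpolation. Its constant does not depend on $\ca Q$. On the other hand,
\[
\Bigl\|\sum_Qa_Qf_Q\Bigr\|_{L_2(\nu)}^2\ge\sum_Qa_Q^2\,\nu(Q)\ge\lambda\sum_Qa_Q^2\,\ell(Q)^{d-2m}.
\]
By the min-max principle, at least $|\ca Q|$ eigenvalues satisfy $\mu_i\ge c\lambda$. Consequently,
\[
\sum_{Q\text{ dominant}}J(Q)^\theta\preceq\sum_{l\in\Z}2^{l\theta}|\ca Q_{2^l}|\preceq\sum_{l\in\Z}2^{l\theta}\,|\{i:\mu_i\ge c2^l\}|\preceq\sum_i\mu_i^\theta .
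\]
\end{proofof}

\begin{proofof}{Corollary \ref{fractal}}
For $x_l\ge0$, the maximum of $\sum_l\sqrt{p_l}\,x_l$ over all probability vectors $p$ is $(\sum_lx_l^2)^{1/2}$. By induction, $R_n([0,1)^d)$ is therefore the maximum of
\[
\sum_{j\le n}2^{-jh}\sum_{Q\in\ca D_j}\nu(Q)^{1/2}
\]
over the finitely supported probability measures $\nu$ on $A$. Theorem \ref{sobolev} now gives $V_{1/2}(A)\asymp R(A)$, and \emph{i)} follows from Theorems \ref{exist} and \ref{bounded}.

\emph{ii).} If $A$ meets $n_j$ cubes of $\ca D_j$, then this description yields
\begin{equation}\label{box}
\sup_j2^{-jh}n_j^{1/2}\le R(A)\le\sum_j2^{-jh}n_j^{1/2}.
\end{equation}
So $R(A)$ is finite if the upper box dimension of $A$ is less than $2h=2m-d$, and infinite if it is greater. The claim follows because $\dim_PT$ is the infimum, over all countable coverings of $T$, of the supremum of the upper box dimensions of the covering sets \cite{Fa03}.

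\emph{iii).} In every countable covering of $T$, some set $A$ has outer $\sigma$-measure $a>0$. Pick one point of $A$ in each $Q\in\ca D_n$ that meets $A$, and give it a mass proportional to $\sigma(Q)$. The resulting probability measure satisfies $\nu(Q)\le1/(aM_j)$ for all $Q\in\ca D_j$ with $j\le n$. Hence $\sum_{Q\in\ca D_j}\nu(Q)^{1/2}\ge(aM_j)^{1/2}$ for these $j$. Letting $n\to\infty$ gives $R(A)=\infty$.
\end{proofof}

\end{document}
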